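\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\w}{\mathsf w}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sech}{sech}

\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\newtheorem{tm}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title{Fluctuations of the pillowcase distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{2}
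\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}

\subsubsection{}

Counting flat surfaces leads to two measures on partitions. Branched covers of a torus, and with them the volumes of strata of Abelian differentials, are computed by averaging over the uniform measure \cite{EO1}. For quadratic differentials, the torus is replaced by its quotient by $\pm1$, and the uniform measure by the \emph{pillowcase distribution} of Eskin and Okounkov \cite{EO2}.

A uniform partition can be built from independent random variables, and its asymptotic behavior is known in detail \cite{EL,Fr,Pi}. In the pillowcase distribution, all rows interact. The subject of this paper is the shape of a large partition with this distribution.

\subsubsection{}

The problem was taken up by R\'ios-Zertuche \cite{RZ1,RZ2}. He showed that the limit shape is the same as for the uniform measure, and that the two components of the 2-quotient are close to each other. The fluctuations were left open. He reported computations suggesting that there is no central limit theorem when the size of the partition is randomized. In the introduction to \cite{RZ2}, he raised the possibility that the convergence to the limit shape is normal without this randomization.

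We prove that it is normal, at both fixed and random size. The covariance is twice that of the uniform measure. A non-Gaussian limit does occur, but at a smaller scale, in the difference between the two components of the 2-quotient.

We also determine the local statistics and the law of the longest rows. These are quite unlike the uniform case. For example, the first two rows are equal with probability tending to $8/\pi^2$.

\subsection{The pillowcase distribution}

\subsubsection{}

Let $\Z'=\Z+\frac12$. A partition $\la$ is encoded by the set
$$
S(\la)=\{\la_i-i+\tfrac12\}_{i\ge1}\subset\Z'.
$$
Every site of $\Z'$ has the form $j^\pm=2j\pm\frac12$ for a unique $j\in\Z'$ and a unique sign. We write $\ep(j^\pm)=\pm1$. The partition $\la$ is \emph{balanced} if
$$
S(\la)=\{j^+:j\in S(\la^+)\}\sqcup\{j^-:j\in S(\la^-)\}
$$
for two partitions $\la^\pm$. The pair $(\la^+,\la^-)$ is the 2-quotient of $\la$, and $|\la|=2|\la^+|+2|\la^-|$.

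Let $\mathbf f_{2,\dots,2}$ be the central character of a fixed point free involution. The pillowcase weight is
$$
\w(\la)=\left(\frac{\dim\la}{|\la|!}\right)^2\mathbf f_{2,\dots,2}(\la)^4 .
$$
It vanishes unless $\la$ is balanced, in which case \cite{RZ2}
$$
\w(\la)=\left(\frac{\prod\text{odd hook lengths of }\la}{\prod\text{even hook lengths of }\la}\right)^2 .
$$

\subsubsection{}

For even $n$, let $P_n$ be the probability measure on partitions of $n$ proportional to $\w(\la)$. For $q=e^{-h}$, let $P_q$ be the probability measure on all partitions proportional to $q^{|\la|}\w(\la)$. In statements about $P_n$, we set
$$
h=\frac{\pi}{\sqrt{24n}}\,.
$$
All limits are taken as $h\to0$. The limit shape is described by the density of $S(\la)$ near the site $x/h$, which is
$$
\rho(x)=\frac1{1+e^{2x}}\,.
$$

\subsection{The limit laws}

\subsubsection{}

By a \emph{test function} we mean a piecewise $C^1$ function $f:\R\to\R$, with finitely many pieces, such that $f$ and $f'$ grow at most polynomially. Let $\eta_a$ be the indicator of $a\in S(\la)$. The deviation from the limit shape is measured by
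\begin{equation}\label{defX}
X(f)=\sqrt h\sum_{a\in\Z'}f(ha)(\eta_a-\one_{a<0})
-\frac1{\sqrt h}\int f(x)(\rho(x)-\one_{x<0})\,dx .
\end{equation}
Theorem \ref{tCLT} states that the $X(f)$ are asymptotically Gaussian under $P_n$, with covariance
\begin{equation}\label{cov}
\boxed{\ \int f_1^\perp(x)\,f_2^\perp(x)\,\frac{dx}{2\cosh^2x}\ }
\end{equation}
Here $f^\perp$ is the component of $f$ orthogonal to $1$ and $x$ in $L^2(dx/2\cosh^2x)$.

\subsubsection{}

The two components of the 2-quotient are compared by
\begin{equation}\label{defY}
Y(f)=\sum_{j\in\Z'}f(2hj)\,(\eta_{j^+}-\eta_{j^-}) .
\end{equation}
By Theorem \ref{tquo}, these variables converge with no normalization. For example,
$$
Y(x)=\frac{\pi\,(|\la^+|-|\la^-|)}{\sqrt{6n}}
$$
converges to the law with Laplace transform $\cos(\pi t/2)^{-1/4}$.

Counts of pillowcase covers are expressed in \cite{EO2} as averages of polynomials in two families of power sums, $\mathbf p_k$ and $\overline{\mathbf p}_k$. Theorems \ref{tCLT} and \ref{tquo} give the joint limit law of all these generators.

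\subsubsection{}

Near the site $x/h$, the set $S(\la)$ converges to the determinantal process with kernel
\begin{equation}\label{Kx}
K_x(a,b)=
\begin{cases}
\rho(x), & a=b,\\[2pt]
\dfrac1{\pi\,(a-b)\cosh x}, & a-b\text{ odd},\\[6pt]
0, & \text{otherwise},
\end{cases}
\end{equation}
see Theorem \ref{tloc}. Off the diagonal the kernel is skew-symmetric, so the particles attract. Lattice gases of this type, with opposite charges on two sublattices, were solved by Gaudin and Forrester \cite{Ga,Fo}. At the edge of the diagram, the attraction binds the rows into pairs, see Theorem \ref{tedge}.

\subsection{Plan of the paper}

\subsubsection{}

In Section \ref{sdet}, we write $\w(\la)$ as the square of a matrix element between $\la^-$ and $\la^+$. Hook product formulas for such matrix elements are known in general \cite{CO}. The pair $(\la^+,\la^-)$ is then a periodic Schur process in the sense of Borodin \cite{Bo}. We use his random shift, and the finite temperature fermions of Betea and Bouttier \cite{BB}, to obtain a determinantal process. The essential feature of our case is that an \emph{orthogonal} convolution operator splits the kernel into $2\times2$ blocks.

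\subsubsection{}

Section \ref{sref} contains two inequalities for processes of this kind. The first bounds cumulants by commutators, in the manner of \cite{So,BD}. The second bounds characteristic functions. It takes the place of independence in the conditioning method of Fristedt \cite{Fr}, and allows us to remove the shift and fix the size.

The limit theorems are proven in Sections \ref{sCLT}--\ref{sloc}. Throughout, $C$ and $\delta$ are positive constants independent of $h$. We write $O(h^\infty)$ for a quantity smaller than every power of $h$, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\section{The determinantal structure}\label{sdet}

\subsection{The weight as a matrix element}

\subsubsection{}

We use the infinite wedge space with the conventions of \cite[Section 2]{OP}. It has an orthonormal basis $v_S$ indexed by the sets $S=S(\mu)+c$, where $\mu$ is a partition and $c\in\Z$ is the charge. For $c=0$ we write $v_\mu$. The energy operator $H$ acts on $v_S$ by $|\mu|+c^2/2$. The fermions $\psi_j$ and the bosons $\al_m$ satisfy
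$$
[\al_m,\al_{-m}]=m,\qquad [\al_{-m},\psi_j]=\psi_{j+m},\qquad \al_m^*=\al_{-m}.
$$
The bosons commute with the shift of charge. Define
$$
V=\exp\Big(\sum_{m>0}\frac{\al_{-m}}{2m}\Big)\exp\Big(-\sum_{m>0}\frac{\al_m}{2m}\Big).
$$

\begin{pr}\label{pV}
For balanced $\la$, we have $\w(\la)=(Vv_{\la^-},v_{\la^+})^2$.
\end{pr}

\begin{proof}
Let $N$ be large. By \cite[Theorem 4 and Section 3.1]{EO2}, $\w(\la)$ is the principal minor, with indices $\{\la_i-i+2N\}_{i\le2N}$, of the matrix of Taylor coefficients of
$$
\frac1{1-xy}\sqrt{\frac{(1+x)(1-y)}{(1-x)(1+y)}}\,.
$$
Since $(1+x)(1-y)=(1-xy)+(x-y)$, this function equals
$$
\frac1{\sqrt{(1-x^2)(1-y^2)}}+x\,b(x^2,y^2)-y\,b(y^2,x^2),
\qquad b(x,y)=\frac1{1-xy}\sqrt{\frac{1-y}{1-x}}\,.
$$
Thus the odd-odd block of the matrix vanishes, and the two mixed blocks are negative transposes of each other.

The minor has the $N$ odd indices $2(\la_i^+-i+N)+1$ and the $N$ even indices $2(\la_i^--i+N)$. It is therefore the square of the minor of $b$ with rows $\la_i^+-i+N$ and columns $\la_i^--i+N$. The matrix of $b$ is the product of the triangular Toeplitz matrices with symbols $(1-x)^{-1/2}$ and $(1-y)^{1/2}$. By the Cauchy--Binet and Jacobi--Trudi formulas, its minor is $(Vv_{\la^-},v_{\la^+})$.
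\end{proof}

\subsubsection{}

In charge zero, we have the standard formula
$$
\tr\, Q^H e^{\sum A_m\al_{-m}/m}e^{\sum B_m\al_m/m}
=\exp\sum_{m>0}\frac{(1+A_mB_m)\,Q^m}{m(1-Q^m)}\,.
$$
We apply it to $\tr q_+^HVq_-^HV^*$, with $Q=q_+q_-$. Normal ordering produces the factor $(1-q_-)^{-1/4}$ and the coefficients
$$
A_m=\tfrac12(1-q_-^m),\qquad B_m=\tfrac12(q_-^{-m}-1).
$$
By Proposition \ref{pV}, the result is
\begin{equation}\label{prod}
\sum_\la\w(\la)\,q_+^{|\la^+|}q_-^{|\la^-|}
=\exp\sum_{m>0}\frac{q_+^m+q_-^m+2q_+^mq_-^m}{4m\,(1-q_+^mq_-^m)}\,.
\end{equation}

\subsection{The correlation kernel}

\subsubsection{}

Sample $\la$ from $P_q$, and independently an integer $c$ with weight $q^{2c^2}$. Let $\PP$ be the law of
$$
S=S(\la)+2c .
$$
From now on $\eta_a$ is the indicator of $a\in S$, and $X(f)$ and $Y(f)$ are defined by \eqref{defX} and \eqref{defY}. Expectations refer to $\PP$ unless stated otherwise. Conditioning on $c=0$ recovers $P_q$. Conditioning further on $|\la|=n$ recovers $P_n$.

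\subsubsection{}

Put
$$
x_j=2hj,\qquad s(x)=\sqrt{\rho(x)(1-\rho(x))}=\frac1{2\cosh x}\,.
$$
We regard $\rho$ and $s$ as diagonal operators on $\ell^2(\Z')$ with entries $\rho(x_j)$ and $s(x_j)$. Let $\cF$ be the convolution operator with entries $F(j-k)$, where
$$
\sum_{l\in\Z}F(l)e^{il\theta}=e^{i\chi(\theta)},\qquad
\chi(\theta)=\sum_{m>0}\frac{\sin m\theta}{2m\cosh mh}\,.
$$
Since $\chi$ is real and odd, $\cF$ is real and orthogonal. Matrices indexed by the sites $j^+$ and $j^-$ are written in block form.

\begin{pr}\label{pK}
The measure $\PP$ is determinantal with kernel
$$
K=\cO\begin{pmatrix}\rho&s\\-s&\rho\end{pmatrix}\cO^*,
\qquad
\cO=\begin{pmatrix}\cF&0\\0&\cF^*\end{pmatrix}.
$$
\end{pr}

\begin{proof}
Let $\gamma_m=1/(4\cosh mh)$, and consider the unitary operator
$$
\Gamma=\exp\sum_{m>0}\frac{\gamma_m}{m}(\al_{-m}-\al_m).
$$
For $v\in\ell^2(\Z')$, let $\psi(v)=\sum v_j\psi_j$. The commutation relations give $\Gamma\psi(v)\Gamma^*=\psi(\cF v)$. Since $\gamma_m(q^m+q^{-m})=\frac12$, normal ordering also gives
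$$
\Gamma\,q^{2H}\,\Gamma=\text{const}\cdot q^HVq^H .
$$
Let $S^\pm=\{j:j^\pm\in S\}=S(\la^\pm)+c$. By Proposition \ref{pV}, the probability of $S$ is proportional to $(\Gamma q^{2H}\Gamma v_{S^-},v_{S^+})^2$. Hence, for finite sets $A$ and $B$, the probability that $A\subset S^+$ and $B\subset S^-$ is
$$
\frac1{\tr q^{4H}}\,
\tr\Big(\prod_{j\in A}\psi(\cF^*e_j)\psi(\cF^*e_j)^*\ q^{2H}
\prod_{k\in B}\psi(\cF e_k)\psi(\cF e_k)^*\ q^{2H}\Big).
$$
Here $e_j$ is the standard basis, and the traces are over all charges.

By Wick's lemma at finite temperature, see \cite{BB}, such a trace is the determinant of the contractions of the $\psi$'s with the $\psi^*$'s. A contraction is taken with a minus sign if $\psi^*$ stands on the left. The lemma extends from finitely supported vectors to $\ell^2$ because $\|\psi(v)\|=\|v\|$.

The contraction of $\psi_j$ with $\psi_k^*$ vanishes unless $j=k$. If the two operators are separated by $q^{2H}$, it equals $q^{2j}/(1+q^{4j})=s(x_j)$ in either order. Otherwise it equals $\rho(x_j)$ if $\psi_j$ comes first, and $1-\rho(x_j)$ if $\psi_j^*$ comes first. The vectors within each product are orthonormal, so $-(1-\rho)$ and $\rho$ give the same off-diagonal entries. We obtain the blocks
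$$
\cF\rho\cF^*,\qquad \cF s\cF,\qquad -\cF^*s\cF^*,\qquad \cF^*\rho\cF,
$$
as claimed.
\end{proof}

Without $\cO$, the kernel would describe independent pairs of sites $\{j^+,j^-\}$, each full or empty. This is the origin of the doubled covariance. The operator $\cO$ is responsible for the other limit laws.

\subsection{Asymptotics of the kernel}

\subsubsection{}

Poisson summation yields
$$
\chi'(\theta)=-\frac14+\frac\pi{4h}\sum_{k\in\Z}\sech\frac{\pi(\theta+2\pi k)}{2h}\,.
$$
Therefore,
\begin{equation}\label{Phi}
e^{i\chi(2hp)}\to\Phi(p)=\exp\big(\tfrac i2\arctan\sinh\pi p\big).
\end{equation}
Moreover, the $p$-derivative of $\chi(2hp)$ is uniformly bounded in the strip $|\mathrm{Im}\,p|\le\frac14$, and hence so is $e^{i\chi(2hp)}$.

Integrating by parts in the Fourier integral for $F(l)$ and unfolding the sum over $k$, we find
\begin{equation}\label{FA}
F(l)=\frac{A_h(2hl)}{l+\frac14}\,,\qquad
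A_h(y)=\frac14\int_\R \frac{e^{i\chi(2hp)-iyp}}{\cosh\pi p}\,dp .
\end{equation}
Moving the contour to the boundary of the strip gives
$$
|A_h(y)|+|A_h'(y)|\le Ce^{-|y|/4}.
$$
By \eqref{Phi}, $A_h$ converges uniformly to a function $A$.

The entries $F_2(j-k)$ of $\cF^2$ are treated in the same way:
$$
(l+\tfrac12)F_2(l)=\frac12\int_\R\frac{e^{2i\chi(2hp)-2ihlp}}{\cosh\pi p}\,dp .
$$
For fixed $l$, the right side tends to $\frac1{2\pi}\int_{-\pi/2}^{\pi/2}e^{iu}du=\frac1\pi$. Thus
\begin{equation}\label{Fbound}
|F(l)|+|F_2(l)|\le\frac{Ce^{-h|l|/2}}{1+|l|}\,,\qquad
F_2(l)\to\frac1{\pi(l+\frac12)}\,.
\end{equation}

\subsubsection{}

\begin{pr}\label{pasy}
We have
\begin{align*}
K(j^\pm,k^\pm)&=\rho(x_j)\,\one_{j=k}+O(\mathsf e_{jk}),\\
K(j^+,k^-)=-K(k^-,j^+)&=s(x_j)\,F_2(j-k)+O(\mathsf e_{jk}),
\end{align*}
uniformly in $j$ and $k$, where
$\mathsf e_{jk}=h\log(1/h)\,e^{-(|x_j|+|x_k|)/16}$.
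\end{pr}

\begin{proof}
Each error term has the form
$$
\sum_l F(\pm(j-l))\,\big(u(x_l)-u(x_j)\big)\,F(\pm(l-k)),
$$
where $u$ is $\rho$ or $s$. Since $|u'(x)|\le Ce^{-|x|/8}$, the product of the first two factors is at most $Ch\,e^{-|x_j|/8-|x_j-x_l|/8}$, by \eqref{Fbound}. It remains to use
$$
|x_j|+|x_j-x_l|+|x_l-x_k|\ge\tfrac12(|x_j|+|x_k|)
$$
and $\sum_le^{-|x_l-x_k|/8}/(1+|l-k|)\le C\log(1/h)$.
\end{proof}

In particular,
\begin{equation}\label{tail}
\PP(\eta_a\ne\one_{a<0})\le Ce^{-|ha|/8}.
\end{equation}

\section{Reflection processes}\label{sref}

\subsection{Particles and holes}\label{sph}

\subsubsection{}

Given a random subset of $\Z'$, let $\zeta_a=\eta_a$ if $\ep(a)=1$, and $\zeta_a=1-\eta_a$ otherwise. This is the particle-hole transformation of \cite{BOO}. We call the random set a \emph{reflection process} if $\zeta$ is determinantal and its kernel $\Pi$ is a real orthogonal projection. We then write $R=2\Pi-1$.

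A process is determinantal with kernel $K$ if and only if
$$
\E\prod_{a\in A}(2\eta_a-1)=\det(2K-1)_A
$$
for all finite $A$. For the kernel of Proposition \ref{pK}, the operator $\ep(2K-1)$ is
\begin{equation}\label{R}
R=\cO R_0\cO^*,\qquad
R_0=\begin{pmatrix}-\tanh x&\sech x\\ \sech x&\tanh x\end{pmatrix}.
\end{equation}
It is a symmetric involution, so $\PP$ is a reflection process. The rest of Section \ref{sref} applies to any reflection process.

\subsubsection{}

Conditioning on $\zeta_a=1$ replaces $\Pi$ by the projection
$$
\Pi-\frac{(\Pi e_a)(\Pi e_a)^*}{\Pi(a,a)}+e_ae_a^*,
$$
and conditioning on $\zeta_a=0$ does the same to $1-\Pi$, see \cite{Ly}. Hence, conditioning on the values of $\eta$ at $k$ sites gives another reflection process, and changes $R$ by an operator of rank at most $2k$.

\subsection{Cumulants}\label{scum}

For a real, finitely supported function $\phi$ on $\Z'$, consider the linear statistic
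$$
L(\phi)=\sum_a\phi(a)(\eta_a-\one_{a<0}).
$$
Up to a constant, $L(\phi)=\sum g(a)\zeta_a$ with $g=\ep\phi$. We regard $g$ as a diagonal operator.

Let $G$ be a complex, finitely supported function with $\|G\|_\infty\le\frac14$. Then
$$
\E\,e^{\sum G(a)\zeta_a}=\det D,\qquad D=1+(e^G-1)\Pi,\qquad \|D^{-1}\|\le2 .
$$
Since $D\Pi=e^G\Pi$, the operator
\begin{equation}\label{Om}
\Omega=e^G\,\Pi\,\big(1+(e^G-1)\Pi\big)^{-1}=D\Pi D^{-1}
\end{equation}
is idempotent. Let $\partial_i$ be the derivative with respect to $G$ in the direction $g_i$. We have $\partial_1\log\det D=\tr g_1\Omega$ and $\partial_2\Omega=(1-\Omega)g_2\Omega$. Hence,
\begin{equation}\label{d2}
\partial_1\partial_2\log\det D=-\tfrac12\tr\,[g_1,\Omega][g_2,\Omega],
\end{equation}
where
\begin{equation}\label{comm}
[g,\Omega]=\big(e^G-\Omega(e^G-1)\big)\,[g,\Pi]\,D^{-1}.
\end{equation}
At $G=0$, we obtain
\begin{equation}\label{var}
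\Var L(\phi)=\tfrac18\|[g,R]\|_2^2=\tfrac18\sum_{a,b}(g(a)-g(b))^2R(a,b)^2 .
\end{equation}

Let $\sigma(\phi)$ be the standard deviation of $L(\phi)$. By \eqref{comm}, the quantity \eqref{d2} is bounded by $C\sigma(\phi_1)\sigma(\phi_2)$ for all $\|G\|_\infty\le\frac14$. Cauchy's estimate in $m-2$ further directions gives the following result.

\begin{lm}\label{lcum}
For $m\ge2$, the joint cumulant of $L(\phi_1),\dots,L(\phi_m)$ is at most
$$
C(4m)^{m-2}\,\sigma(\phi_1)\,\sigma(\phi_2)\prod_{i\ge3}\|\phi_i\|_\infty
$$
in absolute value, with an absolute constant $C$.
\end{lm}

For real $G$, we may tilt the measure by the density proportional to $e^{\sum G(a)\zeta_a}$. The factorization
$$
1+(e^{G+G'}-1)\Pi=\big(1+(e^{G'}-1)\Omega\big)D
$$
shows that $\zeta$ then has kernel $\Omega$. Now
$$
e^{-G/2}\,\Omega\, e^{G/2}=e^{G/2}\,\Pi\,(\Pi e^G\Pi)^{-1}\,\Pi\,e^{G/2},
$$
with the inverse taken on the range of $\Pi$, is an orthogonal projection. So the tilted measure is a reflection process, and $R$ has changed by $O(\|G\|_\infty)$ in operator norm.

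\subsection{Characteristic functions}

\begin{lm}\label{lchar}
We have
$$
\big|\E\,e^{iL(\phi)}\big|\le
\exp\Big(-\frac12\sum_aR(a,a+1)^2\sin^2\frac{\phi(a)+\phi(a+1)}2\Big).
$$
\end{lm}

\begin{proof}
The operator $U=\ep R$ is orthogonal. Let
$$
M=\cos\tfrac\phi2+i\sin\tfrac\phi2\cdot U,
$$
and let $A$ be a finite interval containing the support of $\phi$ and its neighbors. Expanding the product of the factors $\cos\frac{\phi(a)}2+i(2\eta_a-1)\sin\frac{\phi(a)}2$, we see that $|\E e^{iL(\phi)}|=|\det M_A|$. Next,
$$
MM^*=1+iB,\qquad
B=\sin\tfrac\phi2\cdot U\cos\tfrac\phi2-\cos\tfrac\phi2\cdot U^*\sin\tfrac\phi2 .
$$
The matrix $B$ is real and skew-symmetric, and $1+iB\ge0$. So the nonzero eigenvalues of $iB_A$ come in pairs $\pm b_k$ with $|b_k|\le1$. Since $M_AM_A^*\le(MM^*)_A$,
$$
|\det M_A|^2\le\prod_k(1-b_k^2)\le\exp\big(-\tfrac12\|B_A\|_2^2\big).
$$
Finally, $U(a+1,a)=-U(a,a+1)$, and hence
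$$
B(a,a+1)=U(a,a+1)\sin\frac{\phi(a)+\phi(a+1)}2\,. \qedhere
$$
\end{proof}

If $\eta_a=\one_{a<0}$ for all but finitely many $a$ almost surely, the Lemma extends to arbitrary real $\phi$ by dominated convergence.

\section{The central limit theorem}\label{sCLT}

\subsection{The shifted ensemble}

Let $\cX$ be the centered Gaussian field with
$$
\Var\cX(f)=\|f\|^2=\int f(x)^2\,\frac{dx}{2\cosh^2x}\,.
$$
Let $X^\circ(f)$ be defined by restricting the sum in \eqref{defX} to $|ha|\le\log^2(1/h)$. By \eqref{tail}, $X^\circ(f)=X(f)$ outside an event of probability $O(h^\infty)$. Up to a constant, $X^\circ(f)=L(\phi)$ with $\|\phi\|_\infty\to0$.

\begin{pr}\label{pCLT}
Under $\PP$, the variables $X(f)$ converge jointly to $\cX(f)$.
\end{pr}

\begin{proof}
By linearity, it suffices to treat one $f$. Proposition \ref{pasy} and comparison of a Riemann sum with its integral give
$$
\E X^\circ(f)=O(\sqrt h\log(1/h)).
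$$
For $a\ne b$, we have $\Cov(\eta_a,\eta_b)=-K(a,b)K(b,a)$. The error terms of Proposition \ref{pasy} contribute $O(h\log^2(1/h))$ to the variance of $X^\circ(f)$. The diagonal terms tend to $\int f^2s^2dx$. The remaining terms are
$$
2h\sum_{j,k}f(hj^+)f(hk^-)\,s(x_j)^2F_2(j-k)^2 .
$$
By \eqref{Fbound} and dominated convergence, they tend to
$$
\int f^2s^2dx\cdot\sum_{l\in\Z}\frac1{\pi^2(l+\frac12)^2}=\int f^2s^2dx .
$$
The limiting variance is therefore $2\int f^2s^2dx=\|f\|^2$. All higher cumulants tend to zero by Lemma \ref{lcum}.
\end{proof}

\subsection{Fixing the size}

\subsubsection{}

Since $\int(\rho-\one_{x<0})dx=0$ and $\int x(\rho-\one_{x<0})dx=\pi^2/24=h^2n$, we have
$$
X(1)=2c\sqrt h,\qquad X(x)=h^{3/2}(|\la|+2c^2-n).
$$
The event $\cE=\{c=0,\ |\la|=n\}$ is thus $\{X(1)=X(x)=0\}$. As $|\la|$ and $n$ are even, Fourier inversion gives
\begin{equation}\label{inv}
\E\,[\Psi\one_\cE]=\frac{h^2}{\pi^2}\iint_\Delta\E\big[\Psi\,e^{iuX(1)+ivX(x)}\big]\,du\,dv
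\end{equation}
for any integrable $\Psi$. Here $\Delta$ is the rectangle $|u|\sqrt h\le\frac\pi2$, $|v|h^{3/2}\le\frac\pi2$.

\subsubsection{}

Let $W=\{a:|a+\frac12|\le1/h\}$. By Proposition \ref{pasy}, uniformly for $a\in W$,
\begin{equation}\label{nn}
|R(a,a+1)|\ge\frac2{\pi\cosh1}-o(1)>\frac13\,.
\end{equation}

\begin{lm}\label{ldom}
Let $\PP'$ be a reflection process, absolutely continuous with respect to $\PP$, such that $|R'(a,a+1)|\ge\frac14$ for all but $O(1)$ sites $a\in W$. Let $L(\phi)$ have variance $O(1)$ under $\PP'$. Then, for $(u,v)\in\Delta$,
$$
\big|\E'\,e^{iL(\phi)+iuX(1)+ivX(x)}\big|\le C e^{-\delta\min(u^2+v^2,\,1/h)}.
$$
The same holds with $X^\circ$ in place of $X$.
\end{lm}

Here $\phi$ may have infinite support, provided the series $L(\phi)$ converges in $L^2$. Under $\PP$, this holds for $X(f)$ and $Y(f)$ by \eqref{tail}.

\begin{proof}
Put $\xi=u\sqrt h$ and $\tau=vh^{3/2}$. We apply Lemma \ref{lchar}, keeping only the non-exceptional sites $a=m-\frac12$ of $W$. At such a site, the argument of the sine is
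$$
\xi+\tau m+\beta_m,\qquad \beta_m=\tfrac12(\phi(a)+\phi(a+1)).
$$
By \eqref{var}, the sum of $\beta_m^2$ over these sites is $O(1)$. Since $\sin^2(y+\beta)\ge\frac12\sin^2y-\beta^2$, it suffices to bound from below
$$
\sum_{|m|\le1/h}\sin^2(\xi+\tau m)=\frac N2\,(1-d\cos2\xi),\qquad
d=\frac{\sin N\tau}{N\sin\tau}\,,
$$
where $N=|W|$.

If $d<0$, then $\pi/N\le|\tau|\le\pi/2$ and $|d|\le\frac12$. If $d\ge0$, then $1-d\cos2\xi$ is at least $1-d\ge\delta\min(1,N^2\tau^2)$, and also at least $\delta\xi^2$. In all cases, the sum is at least $\delta\min(u^2+v^2,1/h)$.
\end{proof}

The area of $\Delta$ is $O(h^{-2})$. Lemma \ref{ldom} therefore allows us to pass to the limit under the integral in \eqref{inv}. In particular,
\begin{equation}\label{PE}
\PP(\cE)\sim\frac{h^2}{\pi^2}\iint_{\R^2}e^{-\|u+vx\|^2/2}\,du\,dv=\frac{4\sqrt3}{\pi^2}\,h^2 .
\end{equation}

\subsection{Gaussian fluctuations}

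\begin{tm}\label{tCLT}
Under $P_n$, the variables $X(f)$, for any finite set of test functions, converge in distribution and in all moments to centered Gaussian variables with covariance \eqref{cov}. The same holds under $P_q$, with $f^\perp$ now denoting the component of $f$ orthogonal to $1$.
\end{tm}

\begin{proof}
Take $\Psi=e^{iX(f)}$ in \eqref{inv}. By Proposition \ref{pCLT} and Lemma \ref{ldom},
\begin{equation}\label{ratio}
\E\,[e^{iX(f)}\mid\cE]\to
\frac{\iint e^{-\|f+u+vx\|^2/2}\,du\,dv}{\iint e^{-\|u+vx\|^2/2}\,du\,dv}
=e^{-\|f^\perp\|^2/2}.
\end{equation}
By linearity in $f$, this proves joint convergence in distribution.

For the moments, let $\PP'$ be the tilt of $\PP$ by $e^{X^\circ(f)}$. By Section \ref{scum}, $\E e^{X^\circ(f)}=O(1)$, and $\PP'$ is a reflection process with $\|R'-R\|\to0$. Lemma \ref{ldom} gives $\PP'(\cE)=O(h^2)$. By \eqref{PE},
$$
\E\,[e^{X^\circ(f)}\mid\cE]=\E\,e^{X^\circ(f)}\cdot\frac{\PP'(\cE)}{\PP(\cE)}=O(1).
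$$
The same holds for $-f$, so all moments of $X^\circ(f)$ are bounded under $P_n$. The difference $X(f)-X^\circ(f)$ vanishes outside an event of probability $O(h^\infty)$ and is bounded by a power of $|\la|$. Hence the moments of $X(f)$ are bounded as well, and they converge.

For $P_q$, we condition only on $X(1)=0$. The argument is the same, with $v=0$ and a single integral over $u$. In the last step, we use that the moments of $|\la|$ grow polynomially in $1/h$, by \eqref{prod}.
\end{proof}

For $f=x^k$, the variable $X(f)$ is the power sum $\mathbf p_k$, centered and multiplied by $h^{k+1/2}$. The $\mathbf p_k$ thus obey Wick's rule in the limit.

For $f=\one_{x>y}$, we obtain the fluctuations of the boundary of the diagram. Since $dx/2\cosh^2x=-d\rho$, the finite-dimensional distributions of
$$
\sqrt h\,\Big(\#\{i:\la_i-i+\tfrac12>y/h\}-\frac{\log(1+e^{-2y})}{2h}\Big)
$$
converge under $P_q$ to those of $\mathsf B(\rho(y))$, where $\mathsf B$ is the standard Brownian bridge. Under $P_n$, the bridge is conditioned on $\int\mathsf B(\rho(y))\,dy=0$.

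\section{The 2-quotient}\label{squo}

In this section, $f$ is a test function of class $C^1$.

\subsection{The mean}\label{smean}

By Proposition \ref{pK} and \eqref{FA},
\begin{align*}
\E Y(f)&=\sum_lF(l)^2\sum_jf(x_j)\big(\rho(x_j-2hl)-\rho(x_j+2hl)\big)\\
&=\sum_{l\ne0}\frac l{(l+\frac14)^2}\,A_h(2hl)^2\,g_h(2hl),
\end{align*}
where
$$
g_h(y)=-\int_{-1}^1 2h\sum_jf(x_j)\,\rho'(x_j+ty)\,dt .
$$
The functions $g_h$ are even, grow at most polynomially uniformly in $h$, and converge locally uniformly to a function $g$.

Write $l/(l+\frac14)^2=1/l+O(l^{-2})$. The contribution of the second term converges by dominated convergence. In the first, we combine $l$ with $-l$ and obtain a Riemann sum converging to
$$
\int_0^\infty\frac{A(y)^2-A(-y)^2}{y}\,g(y)\,dy .
$$
The bounds on $A_h$ and $A'_h$ provide the domination. We conclude that $\E Y(f)$ has a finite limit.

\subsection{The limit operator}

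\subsubsection{}\label{sHS}

We identify $\ell^2(\Z')$ isometrically with the functions in $L^2(\R)$ which are constant on the intervals $(x_j-h,x_j+h)$. Operators are extended by zero. By \eqref{Phi}, $\cF$ and $\cF^*$ converge strongly to the Fourier multipliers $\Phi$ and $\overline\Phi$. Hence, $\Pi$ converges strongly to the projection
$$
\Pi_\infty=\begin{pmatrix}\Phi&0\\0&\overline\Phi\end{pmatrix}
\frac{1+R_0(x)}2
\begin{pmatrix}\overline\Phi&0\\0&\Phi\end{pmatrix}
$$
on $L^2(\R)\oplus L^2(\R)$.

Suppose first that $f$ has compact support. Up to a constant,
$$
Y(f)=\sum_j f(x_j)(\zeta_{j^+}+\zeta_{j^-}).
$$
The corresponding diagonal operator, which we again denote by $f$, commutes with $R_0$. Thus
\begin{equation}\label{fR}
[f,R]=[f,\cO]\,R_0\,\cO^*+\cO\,R_0\,[f,\cO^*].
\end{equation}
By \eqref{FA}, the integral kernel of $[f,\cF]$ converges almost everywhere to
$$
\frac{f(x)-f(y)}{x-y}\,A(x-y).
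$$
It is bounded by $C\|f'\|_\infty e^{-|x-y|/4}$, and vanishes unless $x$ or $y$ is within distance $h$ of the support of $f$. So $[f,\cF]$ converges in the Hilbert--Schmidt norm.

Such convergence is preserved under multiplication by uniformly bounded operators which converge strongly together with their adjoints. By \eqref{fR} and \eqref{comm}, both $[f,R]$ and $[f,\Omega]$ converge in the Hilbert--Schmidt norm. Here $\Omega$ is formed with $G=tf$ for complex $t$ with $|t|\,\|f\|_\infty\le\frac14$, and $D^{-1}$ is expanded in its Neumann series.

By \eqref{d2} and Section \ref{smean}, the Laplace transform of $Y(f)$ converges near $0$. Therefore, $Y(f)$ converges with all moments to a variable $\cY(f)$ satisfying
\begin{equation}\label{Ylaw}
\frac{d^2}{dt^2}\log\E\,e^{t\cY(f)}=-\frac12\tr\,[f,\Omega_t]^2,\qquad
\Omega_t=e^{tf}\Pi_\infty\big(1+(e^{tf}-1)\Pi_\infty\big)^{-1}.
\end{equation}

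\subsubsection{}

Next, we show that $Y(f)$ is asymptotically independent of every $X^\circ(f_1)=L(\phi)+\text{const}$. Both variables have bounded variance, and $\|\phi\|_\infty\to0$. Their mixed cumulants of order at least $3$ tend to zero by Lemma \ref{lcum}, applied with $\phi_3=\phi$.

By \eqref{var}, their covariance is $\frac18$ of the Hilbert--Schmidt product of $[f,R]$ and $[\ep\phi,R]$. The first operator converges in the Hilbert--Schmidt norm. The second is bounded in that norm and tends to zero in operator norm, so it tends to zero weakly. Hence, the covariance tends to zero.

\subsubsection{}\label{sext}

Finally, we remove the assumption of compact support. Let $f$ be supported in $[r-1,r+1]$ with $r\ge0$. Since $\ep$ commutes with $\cO$, we may replace $R_0$ by $R_0+\ep$ in \eqref{fR}. We have $\|R_0(x)+\ep\|\le Ce^{-x/8}$ for all $x$. The bound on the kernel of $[f,\cF]$ then gives
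$$
\sqrt{\Var Y(f)}\le C\,\|f'\|_\infty\,e^{-|r|/8}.
$$
For $r<0$, the same bound follows by using $R_0-\ep$.

Using a partition of unity, we can now approximate any $Y(f)-\E Y(f)$ in $L^2$, uniformly in $h$, by the variables associated to compactly supported functions. Convergence in distribution and asymptotic independence therefore hold for every $f$. This defines $\cY(f)$ in general.

\subsection{Non-Gaussian fluctuations}

\begin{tm}\label{tquo}
Under both $P_n$ and $P_q$, the variables $Y(f)$, for $C^1$ test functions $f$, converge in distribution to $\cY(f)$. The convergence is joint with that of Theorem \ref{tCLT}, and $\cY$ is independent of the Gaussian limit. The field $\cY$ is not Gaussian:
$$
\E\,e^{t\cY(x)}=\Big(\cos\frac{\pi t}2\Big)^{-1/4},\qquad|t|<1 .
$$
\end{tm}

\begin{proof}
We have shown that, under $\PP$, the pair $(X,Y)$ converges to the independent pair $(\cX,\cY)$, and that $\Var Y(f)=O(1)$. Take $\Psi=e^{iY(f)+iX(f_1)}$ in \eqref{inv}. By Lemma \ref{ldom}, the conditional expectation of $\Psi$ tends to $\E e^{i\cY(f)}$ times the limit \eqref{ratio} for $f_1$. The case of $P_q$ is identical.

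The law of $\cY(x)$ may thus be computed under $P_q$. Setting $q_\pm=e^{-2h(1\mp t)}$ in \eqref{prod}, we find that the logarithm of the Laplace transform of $Y(x)=2h(|\la^+|-|\la^-|)$ is
$$
\sum_{m>0}\frac{\cosh2hmt-1}{4m\sinh2hm}\ \to\
\frac14\int_0^\infty\frac{\cosh ty-1}{y\sinh y}\,dy=-\frac14\log\cos\frac{\pi t}2\,. \qedhere
$$
\end{proof}

Up to an additive constant, the twisted power sum of \cite{EO2} is
$$
\overline{\mathbf p}_k=\sum_a\ep(a)\,a^k(\eta_a-\one_{a<0}),\qquad k\ge1 .
$$
Expanding $(hj^\pm)^k=(x_j\pm h/2)^k$ and using Theorem \ref{tCLT} for the term linear in $h$, we obtain the convergence in distribution
$$
h^k\,\overline{\mathbf p}_k\to\cY(x^k)+\frac k2\int x^{k-1}(\rho(x)-\one_{x<0})\,dx .
$$
So there is no Gaussian limit for the full algebra of \cite{EO2}, in agreement with the conclusion of \cite{RZ1} that a full central limit theorem fails. Non-Gaussian limits of linear statistics are also known for other fermions at finite temperature \cite{JL}.

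\section{Local statistics}\label{sloc}

\subsection{Correlations at fixed size}

\begin{pr}\label{pcor}
Fix $k$. Uniformly over all events $\cA$ which prescribe the values of $\eta$ at $k$ sites,
$$
P_n(\cA)=(1+o(1))\,\PP(\cA)+O(h^\infty).
$$
\end{pr}

\begin{proof}
It suffices to consider an arbitrary sequence of such events with $\PP(\cA)>0$. Let $\PP'=\PP(\,\cdot\mid\cA)$. By Section \ref{sph}, $\PP'$ is a reflection process, and $R'-R$ has rank at most $2k$ and norm at most $2$. In particular, $\|R'-R\|_2=O(1)$. By \eqref{nn}, Lemma \ref{ldom} applies to $\PP'$.

The passage from $\PP$ to $\PP'$ changes the mean of $L(\phi)$ by $O(\|\phi\|_\infty)$. By \eqref{var}, the same is true of the standard deviation. Lemma \ref{lcum} then shows that $X^\circ(1)$ and $X^\circ(x)$ have the same joint Gaussian limit under $\PP'$ as under $\PP$.

Now take $\Psi=\one_\cA$ in \eqref{inv}, and replace $X$ by $X^\circ$ at a cost of $O(h^\infty)$. We obtain
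$$
\PP(\cA\cap\cE)=(1+o(1))\,\PP(\cA)\,\PP(\cE)+O(h^\infty).
$$
Division by \eqref{PE} completes the proof.
\end{proof}

\subsection{The bulk}

We have $j^+-k^-=2(j-k+\frac12)$. Propositions \ref{pasy} and \ref{pcor}, together with \eqref{Fbound}, yield the following result.

\begin{tm}\label{tloc}
Let $m_n$ be integers with $hm_n\to x\in\R$. Under $P_n$, the set $S(\la)-m_n$ converges in distribution to the determinantal process with kernel \eqref{Kx}.
\end{tm}

For example, the distinct parts of $\la$ correspond to the sites $a\in S(\la)$ with $a-1\notin S(\la)$. Such sites have limiting density $(1-4/\pi^2)\,s(x)^2$. We sum over $|a|\le n$, using Proposition \ref{pcor} and \eqref{tail}. The expected number of distinct parts is asymptotic to
$$
\Big(1-\frac4{\pi^2}\Big)\frac{\sqrt{6n}}\pi\,.
$$
For the uniform measure, the first factor is absent.

\subsection{The longest rows}

\begin{tm}\label{tedge}
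Let $z_1>z_2>\cdots$ be the points of a Poisson process with intensity $e^{-z}dz$. Let $d_1,d_2,\dots$ be independent of each other and of the $z_i$, with
$$
\operatorname{Prob}(d_i=2m)=\frac8{\pi^2(2m+1)^2}\,,\qquad m=0,1,2,\dots
$$
Under $P_n$, we have the convergence of finite-dimensional distributions
$$
\Big(\frac{\pi\la_{2i}}{\sqrt{6n}}-\log\frac{\sqrt{6n}}{2\pi}\,,\ \ \la_{2i-1}-\la_{2i}\Big)_{i\ge1}
\to(z_i,d_i)_{i\ge1}\,.
$$
\end{tm}

\begin{proof}
Let $z(a)=2ha+\log4h$. Fix $\underline z<\overline z$ and $r_0$. By a \emph{pair} we mean a set $\{a,a+r\}$ with $z(a)\in[\underline z,\overline z]$ and with $r$ odd, $0<r\le r_0$. Consider the point process of the values $(z(a),r)$ over the pairs contained in $S(\la)$. We compute its factorial moments. By Proposition \ref{pcor}, we may do so under $\PP$.

At the sites in question, Proposition \ref{pasy} gives
$$
K(a,a)=O(h),\qquad K(a,b)=O\Big(\frac{\sqrt h}{|a-b|}\Big)+o(h)\quad(a\ne b),
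$$
and, for a pair,
$$
-K(a,a+r)\,K(a+r,a)\sim2h\,e^{-z(a)}\,\frac8{\pi^2r^2}\,.
$$
Take $k$ distinct pairs, and group them into clusters by linking pairs at distance less than a constant $\ell$. Suppose they occupy $m$ sites and form $p$ clusters. There are $O(h^{-p})$ such configurations, and each has probability $O(h^{m/2})$. Since $m>2p$ unless every cluster is a single pair, only that case contributes in the limit.

In that case, the $2k\times2k$ determinant is the product of the $k$ pair weights above, up to an error $h^k(O(1/\ell)+o(1))$. Consecutive values of $z(a)$ differ by $2h$. Letting $h\to0$ and then $\ell\to\infty$, we obtain the factorial moments of the Poisson process with intensity
$$
e^{-z}dz\otimes\frac8{\pi^2r^2}\,.
$$
The process of pairs therefore converges to this Poisson process.

It remains to show that the pairs account for all particles. By Propositions \ref{pasy} and \ref{pcor}, the expected number of $a\in S(\la)$ with $z(a)\ge\underline z$ tends to $2e^{-\underline z}$. Overlapping pairs are negligible by the cluster estimate. So the expected number of particles belonging to a pair tends to
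$$
2\,(e^{-\underline z}-e^{-\overline z})\sum_{\substack{0<r\le r_0\\ r\text{ odd}}}\frac8{\pi^2r^2}\,.
$$
As $\overline z,r_0\to\infty$, this also tends to $2e^{-\underline z}$. Hence, with probability arbitrarily close to $1$, every particle beyond $\underline z$ belongs to exactly one pair, and distinct pairs are far apart. The $i$th pair from the right then consists of $\la_{2i}-2i+\frac12$ and $\la_{2i-1}-2i+\frac32$, so $\la_{2i-1}-\la_{2i}=r-1$. Letting $\underline z\to-\infty$ proves the Theorem.
\end{proof}

\end{document}
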